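\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\bR}{\mathbf R}
\newcommand{\bD}{\mathbf D}
\newcommand{\rH}{\mathrm H}
\newcommand{\rd}{\mathrm d}
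\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\Sm}{\mathbf{Sm}}

\title{Trace maps for smooth morphisms of adic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct and characterise the trace map for every smooth compactifiable morphism to an overconvergent germ of an analytic adic space, in particular for every smooth, separated and taut morphism of adic spaces. This removes partial properness and finite dimensionality from a theorem of Abe and Lazda. We also prove that their remaining hypothesis, overconvergence, is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Serre duality in rigid analytic geometry rests on a trace map for the compactly supported cohomology of the canonical sheaf. Over a field, this map goes back to Chiarellotto, van der Put and Beyer \cite{Chi90,vdP92,Bey97}. Abe and Lazda \cite{AL} extended it to analytic adic spaces, and to germs of such spaces along closed subsets. Their theorem concerns a smooth morphism of germs $f\colon X\to Y$, and has three hypotheses: $f$ is partially proper in the sense of Kiehl, $Y$ is finite dimensional, and $Y$ is overconvergent, that is, stable under generalisation in its ambient space.

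The first aim of this article is to remove the first two hypotheses. Call $f$ \emph{compactifiable} if $f=p\circ u$ with $u$ a locally closed immersion and $p$ partially proper. All partially proper morphisms of germs are compactifiable, and by a theorem of Huber so are all smooth, separated and taut morphisms of adic spaces. We put $\bR f_!=\bR p_!\circ u_!$, which does not depend on the factorisation. By \cite[\S6]{AL}, these functors do not compose in general. There is nevertheless a natural transformation
\[ c_{g,f}\colon \bR g_!\circ\bR f_!\to\bR(gf)_!, \]
invertible when $g$ is partially proper, and this is all that is needed to compose traces.

\begin{theoremA}[\S\S\ref{sec: construction}--\ref{sec: uniqueness}]
For smooth compactifiable morphisms $f\colon X\to Y$ of relative dimension $d$, with $Y$ an overconvergent germ, there is exactly one family of morphisms
\[ \Tr_{X/Y}\colon \bR f_!\omega_{X/Y}[d]\to\cO_Y \]
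in $\bD(\cO_Y)$ with the following properties.
\begin{enumerate}
\item It is local on the base, and $\Tr_{X/Z}\circ c_{g,f}=\Tr_{Y/Z}\circ\bR g_!(1\otimes\Tr_{X/Y})$ whenever $g\colon Y\to Z$ and $gf$ are also of this kind.
\item The trace of an open immersion is the counit $f_!\cO_X\to\cO_Y$.
\item Let $u\colon Z=V(t)\to X$ be the zero locus of a function, smooth of relative dimension $d-1$, and let $\alpha\colon u_*\omega_{Z/Y}\to\omega_{X/Y}[1]$ be the class of
\[ 0\to\omega_{X/Y}\xrightarrow{\,t\,}\omega_{X/Y}\to u_*\omega_{Z/Y}\to0. \]
Then $\Tr_{Z/Y}=\Tr_{X/Y}\circ\bR f_!(\alpha[d-1])$.
\end{enumerate}
Uniqueness also holds for families defined only on partially proper morphisms. Furthermore:
\begin{enumerate}
\setcounter{enumi}{3}
\item On the open unit disc over an affinoid, the trace sends $\sum_{i\le0}r_iz^i\,\rd\!\log z$ to $r_0$.
\item The trace commutes with base change along any morphism of overconvergent germs.
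\item The trace extends uniquely to a morphism $\bR f_!\Omega^\bullet_{X/Y}[2d]\to\cO_Y$.
\end{enumerate}
\end{theoremA}

Under the hypotheses of Abe and Lazda, $\bR^qf_!\omega_{X/Y}$ vanishes for $q>d$ \cite[\S4.4]{AL}. The trace is then the same thing as a map $\bR^df_!\omega_{X/Y}\to\cO_Y$, and by their uniqueness statement it is the map they construct. In general this vanishing fails (Remark \ref{rem: sharp}), which is why Theorem A is stated in the derived category.

The second aim is to settle the role of overconvergence. It is necessary, even for proper \'etale morphisms and a much weaker list of axioms.

\begin{theoremB}[\S\ref{sec: counter}]
For a germ $S$, the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ is overconvergent.
\item[(b)] The smooth compactifiable morphisms between smooth $S$-germs admit traces satisfying \textup{(1)--(3)}.
\item[(c)] The \'etale morphisms $f\colon X\to Y$ between smooth $S$-germs which are proper, and partially proper in the sense of Kiehl, admit maps of sheaves of sets $f_!\cO_X\to\cO_Y$ that are local on the base and are the canonical ones when $f$ is an isomorphism.
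\end{enumerate}
\end{theoremB}

The main input to Theorem A is topological. We show that if $f$ is partially proper with fibres of dimension at most $d$, then $\bR^qf_!$ vanishes on all abelian sheaves for $q>d+1$ (Theorem \ref{theo: amplitude}). The bound in \cite[\S3.6]{AL} is $\dim X$, which may be infinite. The one extra sheaf $\bR^{d+1}f_!\sF$ has zero stalks at maximal points, so it has no non-zero map to $\cO_Y$ when $Y$ is overconvergent. It follows that traces can be glued along \emph{arbitrary} open covers of $X$, not just overconvergent ones. Locally, $X$ embeds in a power of $\PP^1_Y$, and there the trace is easy to write down. No comparison between different notions of partial properness is needed.

Apart from \cite{AL}, the closest results are the following. Li, Reinecke and Zavyalov \cite{LRZ} construct an \'etale trace for all smooth, separated and taut morphisms, and Theorem A is a coherent counterpart of theirs. Duality theorems for quasi-coherent sheaves, with different functors $f_!$, are available for the solid modules of Clausen and Scholze \cite{CS,RC}, where partial properness is not required. Soor \cite{Soo26} proves such a theorem for Ind-Banach modules and Kiehl partially proper morphisms over a field. It may be possible to extract the existence part of Theorem A for adic spaces from the solid theory. We do not use it: we work with ordinary sheaves, and uniqueness is proved with no continuity assumption. We make no claim about duality, or about morphisms which are not compactifiable.

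Several techniques are borrowed. The minimal interval argument in \S\ref{sec: topology} is modelled on one of Bhatt and Mathew \cite{BM21}. The use of compactifications follows Deligne and Huber \cite[Chapter 5]{Hub96}, and the Gysin maps are those of \cite[III, \S7]{Har66}. Normalising a trace by the class of a section, and comparing traces by means of a diagonal, are familiar from \cite{Zav23,LRZ}.

The article is arranged as follows. In \S\ref{sec: topology} we bound the cohomological dimension of a valuative space over a chain. In \S\ref{sec: push} we define $\bR f_!$ for compactifiable morphisms and deduce the gluing principle. Theorem A is proved in \S\ref{sec: trace}, and the example behind Theorem B is given in \S\ref{sec: counter}.

\subsection*{Notation and conventions}

We use the terminology of \cite[\S\S1--2]{AL}. Adic spaces are analytic and locally strongly Noetherian. A germ $X$ is a closed subset of an ambient adic space $\bm X$, taken up to shrinking $\bm X$, and $\cO_X=\cO_{\bm X}|_X$. A smooth morphism $X\to Y$ is represented by a smooth morphism $\bm X\to\bm Y$ under which $X$ is the full preimage of $Y$. Thus $X$ is overconvergent if $Y$ is. Smooth morphisms have constant relative dimension.

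\emph{Immersion} means locally closed immersion, and for an immersion $u$ the functor $u_!$ is extension by zero. For $U$ open, $\sF_U$ is the extension by zero of $\sF|_U$.

We write $x'\succ x$ if $x'$ generalises $x$, and $G(x)$ for the set of generalisations of $x$. The point $x$ is maximal if $G(x)=\{x\}$. The completed residue field at $x$ is $\sH(x)$, with valuation ring $\sH(x)^+$. The field $\sH(x)$ does not change under generalisation. In an adic space, $G(x)$ is homeomorphic to $\Spa(\sH(x),\sH(x)^+)$, and every morphism $f$ maps $G(x)$ onto $G(f(x))$ \cite[1.1.9, 1.1.10]{Hub96}.

\section{General topology}\label{sec: topology}

\subsection{Pro-constructible subsets}

A pro-constructible subset of a spectral space is spectral, and its closure is the set of its specialisations. A filtered family of non-empty pro-constructible subsets has non-empty intersection. We need two facts about an abelian sheaf $\sF$ on a spectral space $T$.
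\begin{enumerate}
\item[(T1)] $\rH^q(T,\sF)=0$ for $q>\dim T$ \cite{Sch92}.
\item[(T2)] If $\{A_i\}$ is a filtered family of pro-constructible subsets, then $\mathrm{colim}_i\,\rH^q(A_i,\sF)=\rH^q(\bigcap_iA_i,\sF)$ \cite[Chapter 0, Proposition 3.1.19]{FK18}.
\end{enumerate}
A \emph{chain} is a non-empty spectral space which is totally ordered by specialisation. It has a unique closed point, whose only neighbourhood is the whole space. A spectral space is \emph{valuative} if each $G(t)$ is a chain.

\begin{lemma}\label{lemma: stalk}
Let $i\colon A\to T$ be a pro-constructible subset of a valuative spectral space, and $\sF$ a sheaf on $A$. Then $\bR^qi_*\sF=0$ for $q>0$. The stalk $(i_*\sF)_t$ is zero if $A\cap G(t)$ is empty, and otherwise is the stalk of $\sF$ at the closed point of $A\cap G(t)$.
\end{lemma}

\begin{proof}
By (T2), $(\bR^qi_*\sF)_t=\rH^q(A\cap G(t),\sF)$, and $A\cap G(t)$ is empty or a chain.
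\end{proof}

\subsection{Valuative spaces over a chain}

\begin{theorem}\label{theo: chain}
Let $p\colon T\to S$ be a spectral map from a valuative spectral space to a chain. Suppose that the fibres of $p$ have dimension at most $d$, and that $p(G(t))$ is convex in $S$ for every $t\in T$. Then $\rH^q(T,\sF)=0$ for every sheaf $\sF$ and every $q>d+1$.
\end{theorem}

\begin{proof}
Suppose that $0\ne\xi\in\rH^q(T,\sF)$ with $q>d+1$. By (T2) and Zorn's lemma, there is a minimal convex pro-constructible subset $I\subset S$ such that $\xi$ is non-zero on $p^{-1}(I)$. The hypotheses pass to $p^{-1}(I)\to I$, so we may assume that $I=S$.

Suppose first that some $s\in S$ is neither generic nor closed. Put
\[ T_1=p^{-1}(G(s)),\qquad T_2=p^{-1}(\overline{\{s\}}),\qquad T_s=p^{-1}(s)=T_1\cap T_2. \]
Let $\sF_1,\sF_2,\sF_s$ be the pushforwards to $T$ of the restrictions of $\sF$ to these subsets. We claim that
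\[ 0\to\sF\to\sF_1\oplus\sF_2\to\sF_s\to0 \]
is exact, and check this at $t\in T$ using Lemma \ref{lemma: stalk}. If $t\notin T_2$, then $\sF_{1,t}=\sF_t$ and $\sF_{2,t}=\sF_{s,t}=0$. If $t\in T_2$, then $\sF_{2,t}=\sF_t$, so we need $\sF_{1,t}\to\sF_{s,t}$ to be bijective. Both groups vanish if $G(t)$ misses $T_1$. Otherwise $G(t)$ meets $T_s$, by convexity, and then $G(t)\cap T_1$ and $G(t)\cap T_s$ have the same closed point. This proves the claim. Lemma \ref{lemma: stalk} now gives an exact sequence
\[ \rH^{q-1}(T_s,\sF)\to\rH^q(T,\sF)\to\rH^q(T_1,\sF)\oplus\rH^q(T_2,\sF). \]
The first term vanishes by (T1), and $\xi$ maps to zero by minimality. This is a contradiction.

Thus $S$ has at most two points, and by (T1) it has exactly two. Let $j\colon T_\eta\to T$ be the open fibre, and let $\sF'$ be the image of $\sF\to j_*j^{-1}\sF$. The kernel and cokernel of this map are supported on the closed fibre, so they have no cohomology above degree $d$. The same holds for $j_*j^{-1}\sF=\bR j_*j^{-1}\sF$, whose cohomology is that of $T_\eta$. Hence $\rH^q(T,\sF')=0$, and then $\rH^q(T,\sF)=0$, again a contradiction.
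\end{proof}

\section{Proper pushforwards and cohomological dimension}\label{sec: push}

\subsection{Partially proper morphisms}

We recall the following from \cite[\S3]{AL}. The functors $f_!$ of sections with proper support are defined, and compose, for morphisms of germs which are separated and locally of $^+$weakly finite type. For partially proper $f$, the derived functor $\bR f_!$ is local on the base and can be computed by flasque resolutions, so it is also defined on sheaves of modules. These derived functors compose, they satisfy the projection formula for vector bundles, and each $\bR^qf_!$ commutes with filtered colimits. If $f$ is proper then $\bR f_!=\bR f_*$.

If $P$ is partially proper over a spectral germ, then $P$ is taut \cite[Lemma 5.1.4]{Hub96}. Hence the closure of a quasi-compact locally closed subset $U\subset P$ is a germ which is proper over the base, and it consists of the specialisations of points of $U$.

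\begin{theorem}\label{theo: amplitude}
Let $f\colon X\to Y$ be a partially proper morphism of germs whose fibres have dimension at most $d$, and $\sF$ a sheaf on $X$. Then $\bR^qf_!\sF=0$ for $q>d+1$, and $\bR^{d+1}f_!\sF$ has zero stalk at each maximal point of $Y$.
\end{theorem}

\begin{proof}
We may take $Y$ spectral. Then $\sF$ is the filtered colimit of the $\sF_U$ with $U$ quasi-compact open. Replacing $X$ by the closure of such a $U$, we may assume that $f$ is proper. By (T2), $(\bR^qf_*\sF)_y=\rH^q(f^{-1}(G(y)),\sF)$. The second claim now follows from (T1).

The first follows from Theorem \ref{theo: chain}, once we check convexity. Let $x'\succ x$ in $X$, and let $f(x')\succ y''\succ f(x)$. Lift $y''$ to a generalisation $x''$ of $x$ in $\bm X$. If $x'\succ x''$, then $x''\in X$ because $X$ is closed. Otherwise $x''\succ x'$, and $y''=f(x')$.
\end{proof}

\subsection{Compactifiable morphisms}

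\begin{definition}
A \emph{compactification} of a morphism of germs $f\colon X\to Y$ is a factorisation $X\xrightarrow uP\xrightarrow pY$ with $u$ an immersion and $p$ partially proper.
\end{definition}

A morphism of adic spaces which is separated, taut and locally of $^+$weakly finite type has a compactification \cite[Theorem 5.1.5]{Hub96}. Compactifiable morphisms are stable under base change, and under precomposition with immersions.

\begin{lemma}\label{lemma: independence}
Let $h\colon P\to P'$ be partially proper, and $u\colon X\to P$ an immersion such that $hu$ is an immersion. Then $\bR h_!\circ u_!=(hu)_!$.
\end{lemma}

\begin{proof}
We have $h_!u_!=(hu)_!$, so we must show that $\bR^qh_!u_!\sF=0$ for $q>0$. We may take $P'$ spectral and, passing to a colimit, $X$ quasi-compact. The closure $C$ of $X$ in $P$ is then proper over $P'$. It suffices to show that $h|_C$ is injective, since it is then a closed embedding of topological spaces.

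Every $c\in C$ is a specialisation of a point of $X$, and immersions preserve completed residue fields. So $h$ identifies $(\sH(c),\sH(c)^+)$ with $(\sH(hc),\sH(hc)^+)$. Suppose that $c_1,c_2\in C$ have the same image $c'$, and choose $x_i\in X$ with $x_i\succ c_i$. The images of $x_1,x_2$ in $P'$ are comparable. As $hu$ is a topological embedding, so are $x_1,x_2$, and we may take $x_1=x_2=x$. The points $c_i$ define two $\bm P'$-morphisms $\Spa(\sH(c'),\sH(c')^+)\to\bm P$, which agree on $\Spa(\sH(x),\sH(x)^+)$. The image of the closed point in $P\times_{P'}P$ therefore lies over $(c_1,c_2)$, and is a specialisation of a point of the diagonal. Since $h$ is separated, $c_1=c_2$.
\end{proof}

By the lemma, a morphism between compactifications $(u,p)$ and $(u',p')$ of $f$ induces an isomorphism $\bR p_!u_!\cong\bR p'_!u'_!$, compatibly with composition. Two arbitrary compactifications are compared through their product over $Y$, and triple products show that these comparisons are transitive. Hence
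\[ \bR f_!:=\bR p_!\circ u_! \]
is well defined. The comparison isomorphisms depend only on the underlying continuous maps. The functor $\bR f_!$ is local on the base, satisfies the projection formula for vector bundles, and commutes with direct sums of sheaves. For an immersion $v$ we have $\bR(fv)_!=\bR f_!\circ v_!$.

\subsubsection{}
Let $X\xrightarrow fY\xrightarrow gZ$ be such that $g$ and $gf$ are compactifiable. Choose a compactification $Y\xrightarrow kQ\xrightarrow qZ$. Replacing $Q$ by the closure of $Y$, we may assume that $k$ is topologically a dense open embedding. If $X\to P$ compactifies $gf$, then $X\to P\times_ZQ$ compactifies both $kf$ and $gf$, and $X\to P\times_ZY$ compactifies $f$. Therefore
\[ \bR(gf)_!=\bR q_!\circ\bR(kf)_!,\qquad \bR f_!=k^{-1}\circ\bR(kf)_!, \]
and the counit $k_!k^{-1}\to\mathrm{id}$ gives
\[ c_{g,f}\colon\bR g_!\circ\bR f_!\to\bR(gf)_!. \]
This is independent of $Q$, by Lemma \ref{lemma: independence} and the fact that a morphism out of $k_!(-)$ is determined by its restriction to $Y$. It is invertible if $g$ is partially proper, as we can then take $Q=Y$.

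By construction, $c_{g,f}(v_!\sF)=c_{g,fv}(\sF)$ for an immersion $v$. So if $s$ is a section of $f$, and $\gamma\colon s_!\sF\to\sF'$ is any morphism, naturality of $c_{g,f}$ gives
\begin{equation}\label{eq: section}
\bR(gf)_!(\gamma)=c_{g,f}\circ\bR g_!(\bR f_!\gamma)\colon\ \bR g_!\sF\to\bR(gf)_!\sF'.
\end{equation}

\begin{proposition}\label{prop: smooth amplitude}
The conclusions of Theorem \ref{theo: amplitude} hold for every compactifiable morphism $f\colon X\to Y$ which is smooth of relative dimension $d$.
\end{proposition}

\begin{proof}
As before, we may take $Y$ spectral and $X$ quasi-compact. Let $C$ be the closure of $X$ in a compactification. It suffices to show that the fibres of $C\to Y$ have dimension at most $d$.

Let $c_0\succ\dots\succ c_n$ be distinct points of $C$ over $y$, and choose $x\in X$ with $x\succ c_0$. Put $L=\sH(x)=\sH(c_i)$ and $K=\sH(y)$. The rings $L_i^+=\sH(c_i)^+$ form a strictly decreasing sequence of valuation rings of $L$, each meeting $K$ in $K^+=\sH(y)^+$. Thus $L_n^+$ induces a valuation of rank at least $n$ on the residue field of $L_0^+$, trivial on the residue field of $K^+$. The transcendence degree of this residue extension is therefore at least $n$.

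On the other hand, $X$ has \'etale coordinates $z_1,\dots,z_d$ over $Y$ near $x$ \cite[Corollary 1.6.10]{Hub96}. So $L$ is finite over the completion of $K(z_1(x),\dots,z_d(x))$, and the transcendence degree in question is at most $d$.
\end{proof}

\begin{remark}\label{rem: sharp}
Degree $d+1$ does occur, even for the canonical sheaf, by a variant of the example in \cite[\S6]{AL}. Let $B=\{|z|=1\}$ over a non-Archimedean field of residue characteristic different from $2$. Let $f\colon\{|z^2-1|=1\}\to B$ be the restriction of the finite \'etale map $z\mapsto z^2$ of $B$. Let $\xi$ be the Gauss point, and $\xi_1$ its specialisation in the direction of $1$. The preimage of $G(\xi_1)$ in $B$ consists of $\xi$ and two closed points, and only $\xi$ is in the source of $f$. Hence $(\bR^1f_!\cO)_{\xi_1}$ is the cokernel of the diagonal $\cO_\xi\to\cO_\xi^{\oplus2}$, which is non-zero.
\end{remark}

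\subsection{Gluing morphisms out of proper pushforwards}

Call a sheaf on a germ \emph{torsion-free} if any local section whose germs at all maximal points vanish is zero.

\begin{lemma}\label{lemma: torsion free}
Vector bundles on an overconvergent germ $Y$ are torsion-free. So is $b_*\cO_{Y'}$, for any morphism $b\colon Y'\to Y$ of overconvergent germs.
\end{lemma}

\begin{proof}
The rank one generalisation $\eta$ of a point $y\in Y$ lies in $Y$. For the first claim, it suffices to show that $\cO_{Y,y}\to\cO_{Y,\eta}$ is injective. Let $\Spa(A,A^+)\subset\bm Y$ be a neighbourhood of $y$, and $\mathfrak p\subset A$ the common support of $y$ and $\eta$. The map $A_{\mathfrak p}\to\cO_{Y,\eta}$ is local and flat (see \cite[\S4]{Zav24}), hence injective. So an element of $A$ which vanishes in $\cO_{Y,\eta}$ vanishes in $A_{\mathfrak p}$, and thus in $\cO_{Y,y}$. The second claim follows from the first, because $b$ preserves points of rank one.
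\end{proof}

\begin{definition}
Let $\cA$ be a sheaf of rings on $X$. A contravariant cohomological functor $\Psi$ from $\bD^b(\cA)$ to abelian groups is \emph{local} if the functors $\sF\mapsto\Psi(\sF[i])$ on $\cA$-modules send direct sums to products for all $i$, and vanish for $i>0$.
\end{definition}

A local functor vanishes on bounded complexes in negative degrees. It therefore satisfies $\Psi(C)=\Psi(\mathcal H^0C)$ for $C$ in degrees $\le0$, and is left exact on sheaves. Applying it to the exact sequence $\bigoplus\sF_{U_i\cap U_j}\to\bigoplus\sF_{U_i}\to\sF_U\to0$ of an open cover, we see that $U\mapsto\Psi(\sF_U)$ \emph{is a sheaf on} $X$.

\begin{proposition}\label{prop: local}
Let $f\colon X\to Y$ be compactifiable and smooth of relative dimension $d$. Let $\cA$ be a sheaf of rings on $Y$, and let $M\in\bD^{\ge0}(\cA)$ have $\mathcal H^0M$ torsion-free. Then $\Hom_{\bD(\cA)}(\bR f_!(-)[d],M)$ is a local functor on $\bD^b(f^{-1}\cA)$.
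\end{proposition}

\begin{proof}
The condition on direct sums is clear. By Proposition \ref{prop: smooth amplitude}, $\Hom(\bR f_!\sF[d+i],M)$ vanishes for $i\ge2$, and for $i=1$ it equals $\Hom(\bR^{d+1}f_!\sF,\mathcal H^0M)$. This group is zero, since the source has zero stalks at maximal points and the target is torsion-free.
\end{proof}

\section{The trace map}\label{sec: trace}

For $f\colon X\to Y$ smooth of relative dimension $d$, put $\sK_{X/Y}=\omega_{X/Y}[d]$. If $Y$ is smooth over $Z$, we identify $f^*\sK_{Y/Z}\otimes\sK_{X/Y}$ with $\sK_{X/Z}$ by $\theta\otimes\eta\mapsto\theta\wedge\eta$.

\subsection{Gysin maps for immersions}

Let $u\colon X'\to X$ be an immersion of smooth $Y$-germs of relative dimensions $d-c$ and $d$. Suppose first that $u$ is closed. Near each point of $X'$, its ideal is generated by a regular sequence $t=(t_1,\dots,t_c)$ such that the $\rd t_i$ are part of a basis of $\Omega^1_{X/Y}$ \cite[\S5]{Zav24}. Let $K(t)$ be the Koszul complex on generators $e_1,\dots,e_c$, in degrees $[-c,0]$, and let $L_t=\det(\Omega^1_{X/Y}/\langle\rd t_1,\dots,\rd t_c\rangle)$. Then $L_t\otimes K(t)$ resolves $u_*\omega_{X'/Y}$, and we have a map of complexes
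\begin{equation}\label{eq: koszul}
L_t\otimes K(t)\to\omega_{X/Y}[c],\qquad \eta\otimes e_1\wedge\dots\wedge e_c\mapsto\eta\wedge\rd t_1\wedge\dots\wedge\rd t_c.
\end{equation}
The resolution shows that $\mathcal Ext^i(u_*\omega_{X'/Y},\omega_{X/Y})=0$ for $i\ne c$, and \eqref{eq: koszul} defines a local section of $\mathcal Ext^c$.

This section is independent of $t$. Indeed, another choice is locally $t'=Mt$ with $M$ an invertible matrix. The induced isomorphism $K(t')\to K(t)$ is $\det M$ in degree $-c$, while $\bigwedge\rd t_i'\equiv\det M\cdot\bigwedge\rd t_i$ modulo $(t)$, and the class of \eqref{eq: koszul} depends only on its reduction modulo $(t)$. The local sections therefore glue, and after shifting by $d-c$ they give a morphism
\[ \gamma_u\colon u_!\sK_{X'/Y}\to\sK_{X/Y} \]
in $\bD(\cO_X)$. For a general immersion, we apply this in an open subset of $X$ in which $X'$ is closed, and use adjunction. In either case, a morphism $u_!\sK_{X'/Y}\to\sK_{X/Y}$ in $\bD(\cO_X)$ is determined locally near $X'$.

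For an open immersion, $\gamma_u$ is the counit. For $X'=V(t)$ of codimension one, $\gamma_u$ is the map $\alpha[d-1]$ of Theorem A. This fixes the sign convention in (3).

\begin{lemma}\label{lemma: gysin}
We have $\gamma_{uv}=\gamma_u\circ u_!\gamma_v$ for composable immersions. The map $\gamma_u$ commutes with base change in $Y$. If $Y$ is smooth over $Z$, then the Gysin map of $u$ relative to $Z$ is $1\otimes\gamma_u$.
\end{lemma}

\begin{proof}
All three claims are local, and the last two can be read off from \eqref{eq: koszul}. For the first, let $u$ be cut out by $t$, and $uv$ by $(s,t)$ with $s=(s_1,\dots,s_b)$. Then \eqref{eq: koszul} for $uv$ factors as
\[ L_{s,t}\otimes K(s)\otimes K(t)\to L_t[b]\otimes K(t)\to\omega_{X/Y}[b+c]. \]
The first arrow represents $u_*\gamma_v$, since $K(t)$ resolves $\cO_{X'}$, and the second represents $\gamma_u$.
\end{proof}

\subsection{Powers of the projective line}

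For a germ $X$, write $\Pi^N_X$ for the $N$-fold product of $\PP^1_X$ over $X$.

\begin{lemma}\label{lemma: line}
Let $X$ be smooth over an overconvergent germ $Z$, and let $s$ be a section of $\pi\colon\Pi^N_X\to X$. Then
\[ \bR\pi_*(\gamma_s)\colon\sK_{X/Z}\to\bR\pi_*\sK_{\Pi^N_X/Z} \]
is an isomorphism, and does not depend on $s$.
\end{lemma}

\begin{proof}
The section $s$ is a composite of sections of the projections $\Pi^{i+1}_X\to\Pi^i_X$. By Lemma \ref{lemma: gysin} we may thus assume that $N=1$ and $Z=X$. The first claim is local on $X$. Given the first, so is the second, since two such isomorphisms differ by a function on $X$. As $\bR\pi_*$ commutes with restriction to overconvergent closed subsets \cite[\S3.5]{AL}, we may assume that $X=\Spa(A,A^+)$, with a topologically nilpotent unit $\varpi$, and that $s$ avoids either $\infty$ or $0$.

Suppose that $s$ is given by $z=a$ with $a\in A$. Choose $m$ with $\varpi^ma$ topologically nilpotent. The \v Cech complex of the cover of $\PP^1_X$ by $|\varpi^mz|\le1$ and $|\varpi^mz|\ge1$ shows that $\bR\pi_*\Omega^1$ is concentrated in degree one, where it is free on $\rd z/z$. The map $\gamma_s$ is the class of the residue sequence
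\[ 0\to\Omega^1\to\Omega^1(s)\to s_*\cO_X\to0. \]
Up to a sign independent of $a$, it therefore sends $1$ to the class of $\rd z/(z-a)=\sum_{n\ge0}a^nz^{-n-1}\rd z$, which is the class of $\rd z/z$. So every section avoiding $\infty$ gives the same isomorphism as the section $z=1$. By the symmetry $z\mapsto z^{-1}$, so does every section avoiding $0$.
\end{proof}

\subsection{Construction of the trace}\label{sec: construction}

We shall use the following construction twice. Let $Z$ be an overconvergent germ, $Y\to Z$ a smooth morphism, and $Y\xrightarrow kQ\xrightarrow qZ$ a compactification. In the first application $Y=Q=Z$.

Let $\Sm$ be the category of smooth morphisms $f\colon X\to Y$ such that $kf$ is compactifiable, with immersions over $Y$ as morphisms. It contains $Y$, and is stable under passing to open subsets and under $X\mapsto\Pi^N_X$. By Lemma \ref{lemma: gysin}, we obtain a functor
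\[ H\colon\Sm\to\bD^+(q^{-1}\cO_Z),\qquad H(X)=\bR(kf)_!\sK_{X/Z},\qquad H(u)=\bR(kf)_!(\gamma_u). \]
By Lemma \ref{lemma: line} and \eqref{eq: section}, the map $H(s)\colon H(X)\to H(\Pi^N_X)$ is the same for all sections $s$ of $\Pi^N_X\to X$.

\begin{proposition}\label{prop: glue}
Let $\Phi$ be a contravariant functor from $\bD^+(q^{-1}\cO_Z)$ to abelian groups, such that $U\mapsto\Phi(H(U))$ is a sheaf on each $X\in\Sm$. Write $u^*=\Phi(H(u))$. Suppose given $\tau_N\in\Phi(H(\Pi^N_Y))$ for $N\ge0$, such that $\tau_{N+M}$ pulls back to $\tau_N$ along $x\mapsto(x,0)$ and to $\tau_M$ along $x\mapsto(0,x)$. Then the $\tau_N$ extend uniquely to a family $\tau_X\in\Phi(H(X))$, $X\in\Sm$, compatible with all $u^*$.
\end{proposition}

\begin{proof}
Each $X$ is covered by open subsets $U$ which admit an immersion $a\colon U\to\Pi^N_Y$ over $Y$, because $f$ is locally of finite type. We are forced to put $\tau_U=a^*\tau_N$. Let $b\colon U\to\Pi^M_Y$ be a second immersion. Then $(a,b)$ is the composite of the section of $\Pi^M_U$ defined by $b$ with the immersion $a\times1\colon\Pi^M_U\to\Pi^{N+M}_Y$. Replacing that section by the zero section gives
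\[ (a,b)^*\tau_{N+M}=(a,0)^*\tau_{N+M}=a^*\tau_N. \]
In the same way $(a,b)^*\tau_{N+M}=b^*\tau_M$. Thus $\tau_U$ is independent of $a$, and it is therefore compatible with immersions $U'\to U$. By the sheaf property the $\tau_U$ glue to an element $\tau_X$, and the identity $u^*\tau_X=\tau_{X'}$ holds because it holds locally on $X'$.
\end{proof}

Now take $Y=Q=Z$, so that $H(X)=\bR f_!\sK_{X/Y}$ and $H(Y)=\cO_Y$.

\begin{corollary}\label{cor: universal}
Let $M\in\bD^{\ge0}(\cO_Y)$ have $\mathcal H^0M$ torsion-free. Every morphism $\tau_Y\colon\cO_Y\to M$ extends uniquely to a family of morphisms $\tau_X\colon\bR f_!\sK_{X/Y}\to M$, $X\in\Sm$, compatible with immersions.
\end{corollary}

\begin{proof}
The functor $\Phi=\Hom(-,M)$ has the sheaf property by Proposition \ref{prop: local}. By Lemma \ref{lemma: line}, the zero section induces an isomorphism $H(0)\colon\cO_Y\to H(\Pi^N_Y)$. So we must take $\tau_N=\tau_Y\circ H(0)^{-1}$, and these elements satisfy the hypothesis of Proposition \ref{prop: glue}.
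\end{proof}

\begin{definition}
The \emph{trace} $\Tr_{X/Y}\colon\bR f_!\sK_{X/Y}\to\cO_Y$ is the family which extends the identity of $\cO_Y$.
\end{definition}

Properties (2) and (3) of Theorem A are special cases of compatibility with immersions.

\subsection{Base change, residues and de Rham cohomology}

\begin{proposition}\label{prop: properties}
The trace has properties \textup{(4)}, \textup{(5)} and \textup{(6)} of Theorem A. In particular, it is local on the base.
\end{proposition}

\begin{proof}
For (4), let $X$ be the open unit disc over $Y=\Spa(R,R^+)$. By \cite[\S5.1]{AL}, $\rH^1_c(X/Y,\Omega^1)$ is the colimit of the groups $\rH^1_{C_n}(X,\Omega^1)$, where $C_n$ is the closure of $\{|z^n|\le|\varpi|\}$. A series $\sum_{i\le0}r_iz^i\,\rd\!\log z$ stands for the boundary of the corresponding form on $X\setminus C_n$. We normalise the sign of this identification as (2) and (3) require, so that $\rd\!\log z$ is the Gysin class of the origin. Its trace is then $1$. The trace factors through
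\[ \rH^1_{C_n}(X,\Omega^1)=\rH^1_{C_n}(\PP^1_Y,\Omega^1)\to\rH^1(\PP^1_Y,\Omega^1). \]
The form $\sum_{i<0}r_iz^i\,\rd\!\log z$ extends to $\PP^1_Y\setminus C_n$, so its class maps to zero. This proves (4).

For (5), let $b\colon Y'\to Y$ be a morphism of overconvergent germs, and $f'\colon X'\to Y'$ the base change of $f$. Pulling back sections with proper support on a compactification gives the base change map $\beta_X\colon\bR f_!\sK_{X/Y}\to\bR b_*\bR f'_!\sK_{X'/Y'}$. The assertion is that
\[ \bR b_*(\Tr_{X'/Y'})\circ\beta_X=\beta_Y\circ\Tr_{X/Y}. \]
Both sides are compatible with immersions, by Lemma \ref{lemma: gysin}, and they agree for $X=Y$. By Lemma \ref{lemma: torsion free} we may apply Corollary \ref{cor: universal} to $M=\bR b_*\cO_{Y'}$, so they agree for all $X$.

For (6), let $\Psi=\Hom(\bR f_!(-)[d],\cO_Y)$, a local functor on $\bD^b(f^{-1}\cO_Y)$. Then
\[ \Psi(\Omega^\bullet_{X/Y}[d])=\Psi(\omega_{X/Y}/\rd\Omega^{d-1}_{X/Y})=\ker\bigl(\Psi(\omega_{X/Y})\to\Psi(\Omega^{d-1}_{X/Y})\bigr). \]
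So we need only show that $\Tr_{X/Y}$ maps to zero in $\Psi(\Omega^{d-1}_{X/Y})$, and this is local on $X$. Choose \'etale coordinates $z_i$, with dual vector fields $\partial_i$. The contractions $\iota_{\partial_i}$ give an isomorphism $\omega_{X/Y}^{\oplus d}\cong\Omega^{d-1}_{X/Y}$, and $\rd\circ\iota_{\partial_i}$ is the Lie derivative $\mathcal L_i$ on $\omega_{X/Y}$. It is thus enough to prove that $\Tr_{X/Y}\circ\bR f_!(\mathcal L_i)=0$.

Let $Y'=Y[\epsilon]$ and $X'=X[\epsilon]$, with $\epsilon^2=0$. These have the same topological spaces as $Y$ and $X$. By (5) and $\epsilon$-linearity, $\Tr_{X'/Y'}$ is the map
\[ \Tr_{X/Y}\oplus\Tr_{X/Y}\colon H(X)\oplus\epsilon H(X)\to\cO_Y\oplus\epsilon\cO_Y \]
in $\bD(\cO_Y)$. The automorphism $1-\epsilon\partial_i$ of the structure sheaf defines a $Y'$-automorphism $\sigma$ of $X'$ which is topologically the identity. Hence $H(\sigma)=1+\epsilon\,\bR f_!(\mathcal L_i)$. As $\sigma$ is an immersion, $\Tr_{X'/Y'}\circ H(\sigma)=\Tr_{X'/Y'}$, and the coefficient of $\epsilon$ gives the required vanishing.
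\end{proof}

\subsection{Composition}

\begin{theorem}\label{theo: composition}
Let $X\xrightarrow fY\xrightarrow gZ$ be smooth of relative dimensions $d$ and $e$, with $Z$ overconvergent and with $g$ and $gf$ compactifiable. Then
\[ \Tr_{X/Z}\circ c_{g,f}=\Tr_{Y/Z}\circ\bR g_!(1\otimes\Tr_{X/Y})\colon\ \bR g_!\bR f_!\sK_{X/Z}\to\cO_Z. \]
\end{theorem}

We cannot simply check this locally on $X$, since each of $\bR f_!$ and $\bR g_!$ may contribute an extra cohomological degree. Instead we glue the two traces together with a homotopy between the two sides.

\begin{proof}
Fix a compactification $Y\xrightarrow kQ\xrightarrow qZ$ with $k$ topologically a dense open embedding. Let $X$ vary in the corresponding category $\Sm$ of \S\ref{sec: construction}.

Choose injective resolutions $\sK_{Y/Z}\to J$ over $g^{-1}\cO_Z$ and $\cO_Z\to I$ over $\cO_Z$. Let $\mathcal C$ denote the Godement resolution on $Q$, and represent $\Tr_{Y/Z}$ by a map of complexes $\theta\colon q_!\mathcal Ck_!J\to I$. For a bounded below complex $E$ of $q^{-1}\cO_Z$-modules, consider the map
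\begin{align*}
\Hom^\bullet(k^{-1}E,J)\oplus\Hom^\bullet(q_!\mathcal CE,I)&\to\Hom^\bullet(q_!\mathcal Ck_!k^{-1}E,I),\\
(a,b)&\mapsto\theta\circ q_!\mathcal Ck_!(a)-b\circ q_!\mathcal C(\mathrm{counit}).
\end{align*}
Its cone is a differential graded functor of $E$, and is acyclic when $E$ is. So $\Phi(E)=\rH^{-1}(\mathrm{cone})$ is a contravariant cohomological functor on $\bD^+(q^{-1}\cO_Z)$. It lies in a long exact sequence, part of which is
\begin{multline}\label{eq: les}
\Hom(\bR g_!k^{-1}E[1],\cO_Z)\to\Phi(E)\to\Hom(k^{-1}E,\sK_{Y/Z})\oplus\Hom(\bR q_!E,\cO_Z)\\
\xrightarrow{\ \delta\ }\Hom(\bR g_!k^{-1}E,\cO_Z).
\end{multline}
For $E=H(X)$ we have $k^{-1}E=\bR f_!\sK_{X/Z}$ and $\bR q_!E=\bR(gf)_!\sK_{X/Z}$. The pair
\[ \rho_X=(1\otimes\Tr_{X/Y},\ \Tr_{X/Z}) \]
lies in the third term, and is compatible with immersions by Lemma \ref{lemma: gysin}. The theorem says that $\delta(\rho_X)=0$. So we must lift $\rho_X$ to $\Phi(H(X))$.

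We first check that $\sF\mapsto\Phi(\bR(kf)_!\sF[d+e])$ is local. The condition on direct sums follows from the five lemma. Let $\sF$ be a sheaf, and put $E=\bR(kf)_!\sF[d+e+i]$ with $i>0$. The third term of \eqref{eq: les} vanishes, by Proposition \ref{prop: local} for $f$ and for $gf$. The complex $\bR f_!\sF[d+i+1]$ is bounded and lies in negative degrees, by Proposition \ref{prop: smooth amplitude}. So the first term vanishes too, by Proposition \ref{prop: local} for $g$. Hence $\Phi(E)=0$, as required. In particular, $U\mapsto\Phi(H(U))$ is a sheaf.

Next let $X=\Pi^N_Y$, with zero section $s$. By Lemma \ref{lemma: line}, $\bR f_!(\gamma_s)\colon\sK_{Y/Z}\to\bR f_!\sK_{X/Z}$ is an isomorphism, and its inverse is $1\otimes\Tr_{X/Y}$. By \eqref{eq: section},
\[ \Tr_{X/Z}\circ c_{g,f}\circ\bR g_!\bR f_!(\gamma_s)=\Tr_{X/Z}\circ\bR(gf)_!(\gamma_s)=\Tr_{Y/Z}, \]
so $\delta(\rho_X)=0$. Moreover the first term of \eqref{eq: les} is $\Hom(\bR g_!\sK_{Y/Z}[1],\cO_Z)=0$. Thus $\rho_X$ has a unique lift $\tau_N$. By uniqueness, the $\tau_N$ satisfy the hypothesis of Proposition \ref{prop: glue}.

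We obtain $\tau_X\in\Phi(H(X))$ for every $X\in\Sm$. Its image in the third term of \eqref{eq: les} agrees with $\rho_X$ on every open subset which admits an immersion into some $\Pi^N_Y$. That term is a sheaf on $X$ by Proposition \ref{prop: local}, so $\tau_X$ lifts $\rho_X$.
\end{proof}

\subsection{Uniqueness}\label{sec: uniqueness}

The following completes the proof of Theorem A.

\begin{proposition}
Let $\Tr'$ be a family satisfying \textup{(1)--(3)}, defined either for all smooth compactifiable morphisms, or for all smooth partially proper morphisms, with overconvergent target. Then $\Tr'=\Tr$.
\end{proposition}

\begin{proof}
Call an immersion $u\colon X'\to X$ over $Y$ \emph{good} if $\Tr'_{X/Y}\circ H(u)=\Tr'_{X'/Y}$. Whenever these traces are defined, open immersions are good by (1) and (2). By (3), so is the inclusion of $V(t_1,\dots,t_c)$ if the $\rd t_i$ are everywhere linearly independent.

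In the compactifiable case, goodness is local on $X'$ by Proposition \ref{prop: local}, and every immersion is locally a composite of these two kinds. So all immersions are good, and Corollary \ref{cor: universal} applies.

In the partially proper case we may only use overconvergent open subsets of $X$. We can still argue locally on $Y$, since $\bR\mathcal Hom(\bR f_!\sK_{X/Y},\cO_Y)$ has no negative cohomology by Proposition \ref{prop: local}. So assume that $\bm Y=\Spa(R,R^+)$.

First, every section $s\colon Y\to X$ is good. After shrinking $Y$, we have $s(Y)=V(t_1,\dots,t_d)$ in an open subset $W$ on which the $\rd t_i$ form a basis. The set $s(Y)$ is closed and stable under generalisation, and the map from $X$ to its separated quotient is closed \cite[\S3.9]{AL}. Hence $W$ contains an overconvergent open neighbourhood of $s(Y)$, and $s$ is a composite of good immersions. In particular $\Tr'=\Tr$ on $\Pi^N_Y$.

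Call $X'$ \emph{standard} if it is the locus $\{t_1=\dots=t_n=0,\ \Delta\ne0\}$ in $\A^{d+n,\mathrm{an}}_Y$, where the $t_i$ are polynomials over $R$ and $\Delta$ is an $n\times n$ minor of their Jacobian matrix. Then $X'$ is partially proper over $Y$, and $X'\to\Pi^{d+n}_Y$ is good. So $\Tr'_{X'/Y}=\Tr_{X'/Y}$.

A general $X$ is covered by open subsets $v\colon U\to X$ admitting an open immersion $v'\colon U\to X'$ with $X'$ standard. Indeed, $\bm X$ is locally defined in a closed polydisc by equations with an invertible Jacobian minor, and a small perturbation of the equations does not change its isomorphism class \cite[1.6.10, 1.7.1, 1.7.2]{Hub96}. Put $X''=X\times_YX'$ and $w=(v,v')\colon U\to X''$. The morphism
\[ (1\otimes\Tr'_{X''/X})\circ\bR\mathrm{pr}_{1!}(\gamma_w)\colon v_!\sK_{U/Y}\to\sK_{X/Y} \]
restricts to the identity on $U$, because $w$ is a section of $U\times_YX'\to U$. It is therefore $\gamma_v$. By (1), $\Tr'_{X''/Y}\circ H(w)=\Tr'_{X/Y}\circ H(v)$. The same argument applies to the second projection, so
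\[ \Tr'_{X/Y}\circ H(v)=\Tr'_{X'/Y}\circ H(v')=\Tr_{U/Y}=\Tr_{X/Y}\circ H(v). \]
Proposition \ref{prop: local} now gives $\Tr'_{X/Y}=\Tr_{X/Y}$.
\end{proof}

\section{A counter-example}\label{sec: counter}

In Theorem B, (a) implies (b) by Theorem A, and (b) implies (c) on taking $\mathcal H^0$. It remains to show that (c) fails for every germ which is not overconvergent. We use a double cover of a disc whose two sheets are disjoint over the germ, but are joined in the ambient space.

\subsection{A proper \'etale morphism with no trace}

\begin{theorem}
Let $S$ be a germ which is not overconvergent. Then there exist an open subset $U\subset S$, an \'etale morphism $f\colon X\to Y$ to the closed unit disc $Y=\D^1_U(0;1)$, and an open subset $V\subset Y$, such that:
\begin{enumerate}
\item $f$ is proper, partially proper in the sense of Kiehl, and an isomorphism over $V$;
\item the canonical isomorphism $(f_!\cO_X)|_V\to\cO_V$ does not extend to a map of sheaves of sets $f_!\cO_X\to\cO_Y$.
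\end{enumerate}
\end{theorem}

\begin{proof}
There is a point $s$ which is maximal in $S$ but not in $\bm S$. Put $(K,K^+)=(\sH(s),\sH(s)^+)$, so that $K^+\ne K^\circ$. Choose an element of $\cO_{S,s}$ with image in $K^\circ\setminus K^+$, and let $\lambda$ be its inverse. Then $|\lambda(s)|<1$, while $\lambda$ has non-zero image $\tilde\lambda$ in the residue field $\widetilde K$ of $K^\circ$.

Shrink $\bm S$ around $s$ so that $\bm S=\Spa(R,R^+)$, with $\lambda\in R^+$ and with a topologically nilpotent unit $\varpi$. The rational neighbourhoods of $s$, intersected with $S$, have intersection $\{s\}$, which misses the constructible set $\{|\lambda|=1\}$. By compactness we may shrink further so that $|\lambda|<1$ on all of $S$. We take $U$ to be this shrunken $S$.

Let $z$ be the coordinate on $\bm Y=\D^1_{\bm S}(0;1)$, and let $\bm X'\to\bm Y$ be the finite cover
\[ w^2-w=\lambda z. \]
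Let $X'$ be the preimage of $Y$. On $X'$ we have $|w|\le1$ and $|w||w-1|<1$. So $X'$ is the disjoint union of the open subsets $\{|w|=1\}$ and $X:=\{|w-1|=1\}$. As $X$ is closed in $X'$, the map $f\colon X\to Y$ is proper. As $X$ is open in $X'$, and $(2w-1)^2=1+4\lambda z$ does not vanish on it, $f$ is \'etale. The function $\varpi w$ defines a closed immersion of germs $X\to\D^1_Y(0;1^-)$, so $f$ is partially proper in the sense of Kiehl \cite[\S4.1]{AL}.

On $V=\{|z|\le|\varpi|\}$ the function $\lambda z$ is topologically nilpotent. So the equation has a topologically nilpotent root $w_0$ there, the other root being $1-w_0$. Hence $f^{-1}(V)$ is the section $w=w_0$. This proves (1).

Suppose that an extension as in (2) exists, and let $h\in\Gamma(Y,\cO_Y)$ be the image of $w$. Then
\[ \phi=h^2-h-\lambda z \]
vanishes on $V$. Let $B$ be the closed unit disc over $\Spa(K,K^+)$, and $B_0\subset B$ its closed fibre. Since $B_0$ maps into $Y$, we may pull $h$ and $\phi$ back to sections of $\cO_B|_{B_0}$. Let $\Gamma$ be the divisible hull of the value group of $K^+$. For $r$ in the interval $[|\varpi|,1]\subset\Gamma$, define $y_r\in B_0$ by
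\[ \Bigl|\sum a_iz^i\Bigr|(y_r)=\max_i|a_i|r^i. \]
The germ of $\phi$ at $y_{|\varpi|}$ is zero. We claim that the same holds at $y_1$.

Cover $B_0$ by finitely many connected rational subsets $W\subset B$ such that $\phi|_{W\cap B_0}$ comes from $\cO_B(W)$. Each $\cO_B(W)$ is a regular $K$-affinoid algebra with no non-trivial idempotents, hence a domain. By flatness it injects into every local ring of $W$. So the germ of $\phi$ is zero either everywhere or nowhere on $W\cap B_0$.

Now $W$ is defined by finitely many conditions $|g_j|\le|g|\ne0$ with $g_j,g\in K[z]$. At $y_r$, these are finite conjunctions and disjunctions of weak inequalities $|a|r^m\le|b|r^n$. Hence $\{r\mid y_r\in W\}$ is a finite union of closed intervals with endpoints in $\Gamma$. The set of $r$ for which $\phi$ has zero germ at $y_r$ is therefore such a union, and so is its complement in $[|\varpi|,1]$. Since $\Gamma$ is densely ordered, one of the two sets is empty. This proves the claim.

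Thus $w^2-w=\lambda z$ has a root in $\sH(y_1)$, which is the completion of $K(z)$ for the rank one Gauss norm. Its reduction $\tilde h\in\widetilde K(z)$ satisfies $\tilde h^2-\tilde h=\tilde\lambda z$. Being integral over $\widetilde K[z]$, it is a polynomial. But then $\tilde h^2-\tilde h$ is constant or of even degree, which contradicts $\tilde\lambda\ne0$.
\end{proof}

\begin{remark}
One may take for $S$ a single point of rank two in the closed unit disc over $\mathbb Q_p$. So overconvergence cannot be dropped from the theorem of Abe and Lazda, even for finite dimensional germs of $p$-adic rigid analytic varieties.
\end{remark}

\end{document}
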